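\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{result}{}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\gr}{\mathsf{g}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tin}{\mathit{in}}
\newcommand{\tout}{\mathit{out}}

\title{On Color Sliding Beyond Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many exchanges between neighboring vertices are needed to repair a configuration on a graph? For a prescribed target this is the \textsc{Token Swapping} problem, which has classical polynomial-time algorithms on paths and cycles. We prove that no other shape is tractable unless $\textsf{P}=\NP$: for every fixed graph $H$ with a vertex of degree at least three, the problem is \NP-complete on the subdivisions of $H$. The same holds when there are only five kinds of tokens. With distinct tokens, the problem is \NP-complete already on a path with a single additional leaf. We also show that \textsc{Coloring Discovery}, where any proper coloring is an acceptable target, is \NP-complete with three colors on trees of maximum degree three. Thus the polynomial-time algorithms for solution discovery on graphs of bounded treewidth do not extend from vertex subsets to colorings.
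\end{abstract}

\section{Introduction}

A system that is already in operation can often be changed only by local steps. Consider a storage aisle in which every place is occupied and only neighboring items can trade places. If the aisle is straight, the cheapest rearrangement is found by counting inversions. If it has a side branch, items can bypass each other, and it is much less clear what to do. The same question arises when qubits are routed through a sparse processor, or when neighboring transmitters trade frequencies to remove interference.

Fellows et al.~\cite{fellows} introduced \emph{solution discovery} to study such repairs: given a configuration and a budget, can a feasible configuration be reached within the budget? Their aim was to locate the border of tractability. For vertex subsets, bounded treewidth lies on the tractable side. They proved this for vertex covers, independent sets and dominating sets, and Bousquet et al.~\cite{meta} proved it for every property definable in monadic second-order logic.

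A vertex subset is a coloring with two colors. With more colors, the cost of moving is no longer given by a minimum-weight matching, and Fellows et al.\ left open the complexity of discovering a proper $k$-coloring, parameterized by $k$, on graphs of bounded treewidth. We show that movement alone becomes intractable as soon as the graph branches.

\subsection{Color sliding}

A \emph{$k$-coloring} of a graph $G$ is any map $\varphi\colon V(G)\to[k]$. A \emph{slide} exchanges the colors of two adjacent vertices. We are given $G$, $\varphi$ and a budget $b$. In \textsc{Coloring Discovery} we ask whether at most $b$ slides lead to a proper coloring. In \textsc{Colored Token Swapping} we ask whether they lead to a given coloring $\psi$. \textsc{Token Swapping} is the case of the latter in which all colors are distinct.

A prescribed target is the simplest feasibility condition. Hardness for it carries over to every discovery problem that can prescribe colors, such as that of list colorings.

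\subsection{Our results}

\begin{result}
\textbf{\textsc{Token Swapping}:} The problem is \NP-complete on trees consisting of a path and one additional leaf (Theorem~\ref{thm:leaf}). For every fixed graph $H$ of maximum degree at least three, it is \NP-complete on the subdivisions of $H$ (Theorem~\ref{thm:shape}).
\end{result}

\begin{result}
\textbf{\textsc{Colored Token Swapping}:} For every such $H$, the problem is \NP-complete on the subdivisions of $H$ with five colors (Theorem~\ref{thm:five}). In particular, this holds on trees with three leaves.
\end{result}

\begin{result}
\textbf{\textsc{Coloring Discovery}:} The problem is \NP-complete with three colors on trees of maximum degree three, and so is \textsc{Colored Token Swapping} (Theorem~\ref{thm:cd}).
\end{result}

Together with the algorithms for paths and cycles, the first two results classify all graphs $H$, both for distinct tokens and for every fixed $k\geq5$. The problem on subdivisions of $H$ is polynomial-time solvable if $H$ has maximum degree at most two, and \NP-complete otherwise. Theorem~\ref{thm:leaf} also gives hardness on graphs that simultaneously have three leaves, pathwidth one, bandwidth two and deletion distance one to a path.

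The first two results share one idea. Two streams of tokens travel along a path in opposite directions. They push the tokens between them back and forth past the branch vertex, like a conveyor belt. The streams have to move anyway, so a limited amount of belt motion is free. Deciding how to spend it is hard.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. An \emph{interleaving} of words is a word that can be partitioned into subsequences equal to these words.

\paragraph*{Graphs and tokens}
Graphs are finite and simple. A \emph{subdivision} of $H$ replaces its edges by internally disjoint paths. A \emph{spider} is a tree with exactly one vertex of degree at least three, its \emph{center}. The paths hanging from the center are its \emph{legs}. We regard colors as carried by tokens, and we follow individual tokens even when they have the same color. A reachable coloring is reachable by $O(|V(G)|^2)$ slides~\cite{fellows}, so all three problems are in \NP.

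\paragraph*{Hard problems}
We use the \NP-completeness of the following problems.
\begin{itemize}
\item \textsc{Sat} where every variable occurs in at most three clauses~\cite{tovey}.
\item \textsc{3-Partition}~\cite{gj}: given integers $s_1,\dots,s_{3m}\in(B/4,B/2)$ in unary with sum $mB$, can they be split into $m$ groups of sum $B$? Such groups are triples.
\item \textsc{Interval Scheduling with Machine Availabilities}~\cite{kolen}: given intervals of positive length, called jobs and machines, can each job be assigned to a machine containing it, so that the jobs of each machine have disjoint interiors?
\end{itemize}

\paragraph*{Conveyors}
A \emph{conveyor} with parameters $n,M\geq1$ and $h\in[n]$ is a spider $T$ in which the center and two legs form a path $P$ with vertices $1,\dots,n+2M$, the center being $o=M+h$. The neighbors of $o$ outside $P$ are \emph{ports}. The tokens starting on the first $M$ vertices of $P$ are \emph{right runners}, and those starting on the last $M$ are \emph{left runners}. All other tokens are \emph{passive}. These three groups use disjoint sets of colors. In the target coloring, the two blocks of runners have changed places, each keeping its order. We put
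\[R=M^2+2Mn.\]

The graph of an instance is either $T$ or a subdivision of a graph $H$ whose maximum degree is at least that of $T$. In the second case we replace each edge of $H$ by a path of length $b+|V(T)|+1$. We then identify the legs of $T$ with initial segments of the paths at a vertex of maximum degree. Within $b$ slides, a token that leaves $T$ can return only at the vertex where it left. Hence, if a token starts and ends in $T$, its moves along edges of $T$ form a walk in $T$. We use this without further mention.

While all runners are on $P$, there are $n$ passive tokens on $P$, and the $i$th from the left is said to be in \emph{cell} $i$. At the start and at the end, cell $i$ is the vertex $M+i$. A slide of two passive tokens is a \emph{transposition} if it is along $P$, and an \emph{exchange} if it is between $o$ and a port. If exchanges occur at cells $c_1,\dots,c_r$ in this order, their \emph{tour} has length $\sum_{t=0}^{r}|c_t-c_{t+1}|$, where $c_0=c_{r+1}=h$.

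\begin{lemma}\label{lem:sim}
Consider a list of $K$ operations, each an exchange at a specified cell and port, a transposition of two consecutive cells, or a slide along an edge disjoint from $P$. If its tour has length at most $2M$, then $R+K$ slides suffice to execute the list and bring the runners to their targets.
\end{lemma}

\begin{proof}
Write $X$ for a right runner, $Y$ for a left runner and $C$ for the $n$ cells. We keep $P$ in the form
\[Y^{j}\;X^{M-i}\;C\;Y^{M-j}\;X^{i},\]
starting with $i=j=0$. In this form, cell $h+i-j$ is on $o$. To increase $i$, move the last runner of $X^{M-i}$ across $C\,Y^{M-j}$. Increasing $j$ is symmetric. The tour has at most $M$ unit steps in each direction, so we can follow it and execute each operation by one slide. Afterwards we increase $i$ and $j$ to $M$. Each runner passes $n$ passive tokens, each right runner passes each left runner once, and runners of the same kind keep their order.
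\end{proof}

A move of a right runner along $P$ is a \emph{record} if it takes the runner further right than it has been before. Records of left runners are symmetric. A \emph{record slide} is a slide containing a record.

\begin{lemma}\label{lem:rec}
Consider a sequence of at most $b$ slides that reaches the target.
\begin{enumerate}
\item[(i)] It contains at least $R$ record slides.
\item[(ii)] Suppose that every slide involving a vertex of $P$ is a record slide or an exchange. Then only exchanges alter the contents of cells, and their tour has length at most $2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at least $2M(M+n)$ records. A slide with two records involves a right and a left runner. If the same pair did this first on $\{i,i+1\}$ and later on $\{j,j+1\}$, we would have both $j>i$ and $j<i$. So there are at least $2M(M+n)-M^2=R$ record slides.

(ii) The runners stay on $P$, and record slides preserve the order of the passive tokens. Let $\eta$ be the number of passive tokens on $1,\dots,o$. It equals $h$ at the start and at the end, and $c_t$ at the $t$th exchange. Only slides along $\{o,o+1\}$ change $\eta$, each by at most one. There are at most $2M$ such slides, since each runner sets at most one record on this edge.
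\end{proof}

\paragraph*{Walls}
If $b=R+K$, then at most $K$ slides of a solution are not record slides. Among any $2K+1$ passive tokens starting on $P$, one therefore takes part only in record slides. We call it a \emph{wall}. A wall stays on $P$, and another passive token can get to its other side only by visiting a port.

\paragraph*{Stations}
Two reductions measure tours only coarsely. Given positive integers $W,r,\Lambda$, we put $\gamma=4(r+1)W$, $h=1$ and $2M=\gamma\Lambda+\gamma/2$. \emph{Station} $j\geq0$ consists of the cells $j\gamma+1,\dots,j\gamma+W$, and $n$ is the last cell of the last station used. A sequence of stations $j_1,\dots,j_\ell$ has \emph{station length} $\sum_{t=0}^\ell|j_t-j_{t+1}|$, where $j_0=j_{\ell+1}=0$. For $r$ exchanges inside stations, the tour length differs from $\gamma$ times the station length by less than $(r+1)W=\gamma/4$. Consequently,
\begin{equation}\label{eq:st}
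\text{tour length}\leq 2M\quad\Longleftrightarrow\quad\text{station length}\leq\Lambda.
\end{equation}

\section{Token swapping}

In this section all colors are distinct, so every token has its own target vertex.

\subsection{Related work}

\textsc{Token Swapping} asks for the length of a permutation with respect to a generating set of transpositions. It is solvable in polynomial time on paths~\cite{knuth} and cycles~\cite{jerrum}. Its study on trees goes back to Akers and Krishnamurthy~\cite{akers}. Bonnet et al.~\cite{bonnet} proved hardness for treewidth two. Aichholzer et al.~\cite{aich} proved it for trees, using unbounded degree and an unbounded number of leaves.

Polynomial-time algorithms are known for stars with one attached path, see~\cite{biniaz}. Biniaz et al.~\cite{biniaz} conjectured that there is also one for stars with two attached paths. Theorem~\ref{thm:leaf} refutes this unless $\textsf{P}=\NP$.

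Conveyors have two precursors. Biniaz et al.\ showed that a single leaf on a path can save slides, and in the reduction of Aichholzer et al.\ the forced motion of some tokens transports others.

\subsection{Notation and definitions}

In the auxiliary \textsc{Prefix Tree} problem we are given a set $U$ and a list of sequences over $U$. No sequence repeats an element, and every element occurs in some sequence. We must choose a nonempty prefix of each sequence so that the pairs of consecutive entries in the chosen prefixes, counted with multiplicity, form a spanning tree on $U$.

\subsection{Intractability}

\begin{lemma}\label{lem:prefix}
\textsc{Prefix Tree} is \NP-hard.
\end{lemma}

\begin{proof}
Take a formula without empty clauses in which each variable occurs in at most three clauses. Let $U$ consist of the variables, the clauses and a new element $\rho$. For each literal of a variable $x$ and each possibly empty set $\{C_1,\dots,C_j\}$ of clauses containing it, add the sequence $(\rho,x,C_1,\dots,C_j)$.

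Given a satisfying assignment, assign each clause to one of its true literals. For each true literal, choose the whole sequence of its assigned clauses. Choose prefixes of length one elsewhere. This gives a spanning tree.

Conversely, a tree contains the edge $\rho x$ at most once, so at most one sequence of $x$ has a chosen prefix longer than one. Make its literal true. Every clause occurs in a chosen prefix and is therefore satisfied.
\end{proof}

\begin{theorem}\label{thm:leaf}
\textsc{Token Swapping} is \NP-complete on trees consisting of a path and one additional leaf.
\end{theorem}

\begin{proof}
We reduce from \textsc{Prefix Tree}, with $|U|=q+1$. The graph is a conveyor with $h=n$ whose only vertex outside $P$ is a port $p$.

A \emph{site} is an interval of cells. For each sequence we create a \emph{choice site} with one cell per entry, labeled by the entries from left to right. For each cell $z$ of a choice site we create a one-cell site $z^+$ to the right of all choice sites. If $z$ is not the first cell of its site, we also create a one-cell site $z^-$ to the left of all choice sites. These cells get the label of $z$. Let $m$ be the number of cells in sites. Each site is followed by $2(m+q)+1$ \emph{padding} cells, whose tokens must end where they start. This determines $n$.

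For $u\in U$, let $z_1,\dots,z_t$ be the cells of choice sites labeled $u$, and form the cyclic list
\[z_1^+,\,z_1,\,z_1^-,\;z_2^+,\,z_2,\,z_2^-,\;\dots,\;z_t^+,\,z_t,\,z_t^-,\]
omitting undefined entries. Insert $p$ at the front of one of these lists. The token at each place in a list must go to the next place. We call these $m+1$ tokens \emph{cargo}.

Give cell $i$ the coordinate $i$, and give $p$ the coordinate $n$. No cargo token starts and ends in the same site. Moreover:
\begin{quote}
$(*)$ Among the tokens that start or end in a given choice site, the one starting in its first cell has to increase its coordinate, and all others have to decrease theirs.
\end{quote}
Let $D$ be the sum, over all cargo tokens, of the distance between start and target coordinates. Each list contributes a positive even number to $D$. We set $M=D/2-q\geq1$ and $b=R+m+q$. The instance has polynomial size.

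\medskip
Suppose first that there are prefixes forming a spanning tree. In each choice site, move the first token to the last cell of the chosen prefix. This takes $q$ transpositions, and by $(*)$ it reduces the total distance to $D-2q=2M$.

Consider the permutation mapping each cargo token to the token currently on its target. Initially it has one cycle per element of $U$. Transposing two tokens of different cycles merges these cycles. The pairs of labels we transpose form a spanning tree on $U$, because the path of each prefix is replaced by a star on the same elements. So a single cycle remains.

Now repeatedly exchange the token on $p$ at its target cell. After $m$ exchanges all cargo is in place, and the tour has length $2M$. By Lemma~\ref{lem:sim}, $b$ slides suffice.

\medskip
For the converse, fix a solution with at most $b$ slides. There is a wall between any two sites. Hence each of the $m$ cargo tokens starting on $P$ enters $p$, and at least $m$ slides use $\{o,p\}$. We show that at least $R+q$ slides use $P$.

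Let $\pos(t)$ be the vertex of $P$ holding the token $t$, with $\pos(t)=o$ if $t$ is on $p$. Let $\langle t<t'\rangle$ be $1$, $\frac12$ or $0$ according as $\pos(t)$ is smaller than, equal to or larger than $\pos(t')$. We use the same notation to compare a token with the fixed position $o$. Let $x$ range over right runners, $y$ over left runners, $f$ over all runners and $t$ over passive tokens. Let $\tau(t)$ be the target coordinate of $t$, and define
\begin{align*}
\kappa(t)&=\pos(t)-\sum_f\langle f<t\rangle, &
\Phi&=\sum_x\pos(x)-\sum_y\pos(y)-\sum_{x,y}\langle y<x\rangle,\\
\Delta&=\sum_t|\kappa(t)-\tau(t)|, &
\Theta&=\sum_x\langle o<x\rangle+\sum_y\langle y<o\rangle.
\end{align*}
At the start and at the end, $\kappa(t)$ is the coordinate of $t$. Over the whole sequence, $\Phi$ grows by $R$, $\Theta$ grows by $2M$, and $\Delta$ falls by $D$. Thus
\[\Psi=\Phi-\Theta/2-\Delta/2\]
grows by $R-M+D/2=R+q$.

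A slide along $\{o,p\}$ changes none of these quantities. For a slide along $P$, let $\varepsilon=1$ if its edge contains $o$, and $\varepsilon=0$ otherwise. Call the move of a runner \emph{forward} if it is in the direction of its name. The changes are as follows.
\[
\begin{array}{l|cccc}
\text{tokens in the slide}&\Phi&\Theta&\Delta&\Psi\\\hline
\text{runners of the same kind}&0&0&0&0\\
\text{opposite runners, forward}&\leq1&\varepsilon&0&\leq1\\
\text{opposite runners, backward}&\leq-1/2&-\varepsilon&0&\leq0\\
\text{passive token, forward runner}&\leq1&\varepsilon/2&\geq-\varepsilon/2&\leq1\\
\text{passive token, backward runner}&\leq-1/2&-\varepsilon/2&\geq-\varepsilon/2&\leq0\\
\text{two passive tokens}&0&0&\geq-2&\leq1
\end{array}
\]
To check the table, note which comparisons between tokens change. The one between the two moving tokens changes by $1$, and those between a moving token and the token on $p$ change by $\varepsilon/2$. All others are unchanged.

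Without the comparisons involving $p$, the change of $\Phi$ in rows two to five is $+1$ forward and $-1$ backward. At most one changing comparison involving $p$ occurs in $\Phi$, and it works against this change.

A slide of two runners changes no value of $\kappa$. A slide of a runner and a passive token $t$ changes one value of $\kappa$ by $\varepsilon/2$ and no other. This value belongs to the token on $p$ if that token is passive, and to $t$ otherwise. A transposition changes two values of $\kappa$, each by at most $1$. This proves the table.

Hence exactly $R+q$ slides use $P$, each raising $\Psi$ by $1$, and exactly $m$ slides use $\{o,p\}$. The cargo tokens starting on $P$ enter $p$ once each, and no other token enters $p$. In particular, the runners stay on $P$, and $\kappa(t)$ is the cell of $t$ whenever $t$ is on $P$. Equality in the table means that each $\kappa(t)$ moves monotonically to $\tau(t)$. Finally, there are at most $q$ transpositions, since neither they nor the $m$ exchanges are record slides.

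By monotonicity, padding tokens take part in no transposition, so every transposition is inside a choice site. Thus a cargo token enters $p$ from its start site and leaves $p$ into its target site. By $(*)$ and monotonicity, each transposition in a choice site moves the token that started in its first cell one cell to the right. If the site has $j$ transpositions, they therefore join its first $j+1$ cells consecutively. Choose the prefix of length $j+1$. The chosen prefixes define a multigraph $\Gamma$ on $U$ with at most $q$ edges.

Assign to each site cell the component of $\Gamma$ containing its label. Assign to each cargo token the component containing the element whose list it belongs to. Transpositions join cells of the same component. So a cargo token enters $p$ from a cell of its own component, and leaves $p$ into such a cell. The two tokens of an exchange therefore have the same component. All cargo tokens occupy $p$ one after another, so $\Gamma$ is connected. It has $q+1$ vertices and at most $q$ edges, and hence is a tree.
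\end{proof}

The last proof uses that only one token fits outside $P$. With longer or additional legs, several tokens can be carried at once, so we need a different reduction.

\begin{theorem}\label{thm:shape}
For every graph $H$ of maximum degree $d\geq3$, \textsc{Token Swapping} is \NP-complete on the subdivisions of $H$.
\end{theorem}

\begin{proof}
Take a scheduling instance with jobs $[l_j,r_j]$ and machines $[\alpha_i,\beta_i]$, and let $s$ be their total number. Only the order of the endpoints matters, so we may assume that they lie in $[2s]$.

We form a list of $L$ \emph{rounds}. For each machine $i$ in turn, it contains a \emph{stop} at station $\alpha_i$, the \emph{forward trip} of $i$, and a stop at $\beta_i$. Next come $6s+1$ \emph{idle} stops at station $0$. Last, for each machine $i$ in turn, it contains a stop at $\beta_i$, the \emph{backward trip} of $i$, and a stop at $\alpha_i$. Let $\Lambda$ be the station length of the sequence of stops.

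Besides $P$, the conveyor has a leg $p_1,\dots,p_L$, called the \emph{shaft}, which hangs down from $o$ with $p_1$ on top. It also has $d-3$ \emph{spare ports}, each a leg by itself. For each round $t$, a token $\tout_t$ starts on $p_t$, and a token $\tin_t$ has target $p_{L+1-t}$. We create the following \emph{special} cells.
\begin{itemize}
\item For each stop $t$, a cell in its station is the start of $\tin_t$ and the target of $\tout_t$.
\item Let machine $i$ have trips $t<t'$. A cell $z_i$ in station $\alpha_i$ is the start of $\tin_{t'}$ and the target of $\tout_t$. A cell $y_i$ in station $\beta_i$ is the start of $\tin_t$ and the target of $\tout_{t'}$.
\item Job $j$ has a left cell in station $l_j$ and a right cell in station $r_j$. Their tokens must change places.
\item Each spare port has one \emph{escort cell} per stop, in the station of that stop. The port and its escort cells, in the order of the stops, form a cyclic list. Their \emph{escort tokens} must each advance one place in it.
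\end{itemize}
Let $m$ be the number of special cells, and put $K=\binom L2+m+s$. We use stations with $W=(2K+2)m$, $r=m+s$ and the above $\Lambda$, leaving at least $2K+1$ cells between any two special cells. We set $b=R+K$ and embed the conveyor in a subdivision of $H$. Every passive token not yet mentioned must end where it starts. The instance has polynomial size.

\medskip
Given a schedule, we process the rounds in order. Round $t$ starts with $\tout_t$ on $p_1$ and ends with $\tin_t$ there. We then move $\tin_t$ to its target by $L-t$ slides, which lifts $\tout_{t+1}$ to $p_1$ if $t<L$.

At a stop, we exchange at its cell using $p_1$, and at its escort cells using their ports. On the forward trip of $i$, we use $p_1$ to exchange at $z_i$, then at the left and right cell of each job of $i$ from left to right, and then at $y_i$. On the backward trip, we exchange at $y_i$ and then at the left cells of these jobs from right to left.

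The forward trip delivers the tokens of the left cells. It leaves the token of $z_i$ in the first left cell, the token of each right cell in the next left cell, and the last of these tokens in $y_i$. The backward trip delivers the tokens of the right cells and ends with the token of $z_i$ on $p_1$, as required. We use $\binom L2$ slides in the shaft and $m+s$ exchanges, with station length $\Lambda$. By \eqref{eq:st} and Lemma~\ref{lem:sim}, $b$ slides suffice.

\medskip
For the converse, fix a solution with at most $b$ slides.

\smallskip\noindent\textbf{Counting slides.}
Fix a wall between every two consecutive special cells. These walls cut $P$ into $m$ compartments, one per special cell. A slide between $o$ and a port \emph{picks up} a token from $P$ and \emph{drops} another. Charge it to the special cell whose compartment contains $o$ at that time. The initial token of a special cell must be picked up from its compartment, and its final token must be dropped there. So every special cell is charged.

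The two cells of a job are charged at least three times in total. Otherwise each has a single slide, which drops the token picked up by the other, and each of these slides would precede the other.

Along the edges $\{p_j,p_{j+1}\}$, the tokens $\tout_t$ must make $\binom L2$ upward moves, and the tokens $\tin_t$ must make $\binom L2$ downward moves. Call the first occurrence of each such move \emph{necessary}. Call a slide along one of these edges \emph{regular} if both of its moves are necessary.

There are at most $K$ non-record slides, hence at most $m+s$ charged slides and at most $\binom L2+s$ slides in the shaft. It follows that:
\begin{itemize}
\item at most $s$ special cells are charged more than once;
\item at most $s$ pickups are \emph{extra}, that is, not the first pickup of a token starting in a special cell;
\item at most $2s$ slides in the shaft are irregular, and they involve at most $4s$ tokens.
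\end{itemize}
So some idle stop $u$ has its cell charged once, while neither $\tin_u$ nor $\tout_u$ has an extra pickup or an irregular slide. That one charged slide is along $\{o,p_1\}$. Before it, $\tout_u$ is in the shaft and no $\tout_{t'}$ with $t'>u$ passes it. After it, $\tin_u$ stays in the shaft and no $\tin_t$ with $t<u$ passes it, although $\tin_t$ must end below it. Thus, for a machine $i$ with trips $t<u<t'$, the token $\tin_t$ is first picked up before $\tout_{t'}$ is first dropped. Hence $y_i$ is charged at least twice.

This accounts for all $K$ non-record slides. Each $y_i$ and one cell of each job are charged twice, and all other special cells once. All slides in the shaft are regular, and there are no further non-record slides.

\smallskip\noindent\textbf{Stored tokens.}
At a cell charged twice, the first slide picks up the initial token and the second drops the final token. We have just shown this for $y_i$. For a job, it holds because the single slide at its other cell lies between these two events.

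The compartment must end with the correct passive tokens. So the token dropped by the first slide and the token picked up by the second are either the same passive token or both runners. They cannot be runners, as the first pickup of a runner would then be preceded by the drop of one. We say that this passive token is \emph{stored} and later \emph{retrieved}. Every other drop delivers a token to its target cell.

Lemma~\ref{lem:rec}(ii) now applies. All $m+s$ exchanges are at special cells, and by \eqref{eq:st} their station length is at most $\Lambda$.

\smallskip\noindent\textbf{The tour.}
By regularity, the $t$th slide along $\{p_1,p_2\}$ involves $\tin_t$ and $\tout_{t+1}$. These slides divide time into rounds, where round $t$ starts with $\tout_t$ on $p_1$ and ends with $\tin_t$ there. The exchange of a stop $t$ involves both tokens, so it occurs in round $t$.

The stop exchanges alone have station length $\Lambda$. The sequence of all visited stations is therefore monotone between consecutive stop exchanges, as well as before the first and after the last. The same holds for the exchanges at the escort cells of any spare port. Indeed, these occur in order, since each drops the token picked up by its predecessor.

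No token is stored and retrieved within one such monotone stretch, because a different station is visited in between. For a job this is the station of its other cell, and for $y_i$ it is station $0$. It follows that escort tokens are never stored, so spare ports hold only their own escort tokens. It also follows that $\tout_t$ and $\tin_t$ are never stored when $t$ is a stop, so such a round has just one exchange using $p_1$. Thus tokens of jobs are carried only on $p_1$, and each period of carrying lies within one trip.

\smallskip\noindent\textbf{The schedule.}
On the forward trip of machine $i$, the visited stations are nondecreasing and lie in $[\alpha_i,\beta_i]$. On backward trips they are nonincreasing. No retrieval occurs before the first backward trip. For a retrieval at $y_i$ drops the token $\tout_{t'}$ of a backward trip $t'$, and a retrieval at a job cell completes the job, whose right token must have been carried to the left.

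Hence the left token of job $j$ is carried at most once during forward trips, and never to the right afterwards. So some forward trip carries it without interruption from station $l_j$ to a station at least $r_j$. Assign $j$ to the machine of this trip. The machine contains the job. Since $p_1$ holds one token at a time, the jobs of each machine have disjoint interiors.
\end{proof}

\section{Colored token swapping}

We now fix the number $k$ of colors. Tokens of the same color are interchangeable.

\subsection{Related work}

Yamanaka et al.~\cite{yamanaka} gave a polynomial-time algorithm for two colors, and proved hardness for three colors on planar bipartite graphs of maximum degree three. Biniaz et al.~\cite{biniaz} proved hardness of a weighted colored variant on spiders with an unbounded number of legs.

\subsection{Intractability}

\begin{theorem}\label{thm:five}
For every graph $H$ of maximum degree at least three, \textsc{Colored Token Swapping} with five colors is \NP-complete on the subdivisions of $H$.
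\end{theorem}

\begin{proof}
We use one color for each kind of runner, together with white, red ($\rr$) and green ($\gr$). Red and green tokens are called \emph{letters}. Given an instance of \textsc{3-Partition}, put $A=mB+1$ and
\[v_i=\rr^{A}\gr^{s_i}\rr^{A+s_i},\qquad w=v_1\gr^A\,v_2\gr^A\cdots v_{3m}\gr^A,\qquad L=|w|.\]
We call the words $v_i$ \emph{blocks} and the words $\gr^A$ \emph{separators}. Let $w_t$ be the $t$th letter of $w$.

We use stations $0,\dots,m$ with $W=r=L$ and $\Lambda=3m(m+1)$. Initially, station $0$ contains $3mA$ green letters, and each other station contains $6A+B$ red and $B$ green letters. The conveyor has a third leg $p_1,\dots,p_L$ with port $p_1$. In the target, $p_{L+1-t}$ has color $w_t$. We set $b=R+\binom{L+1}2$ and embed the conveyor in a subdivision of $H$. In both colorings, all vertices not occupied by runners or letters are white.

Suppose that there is a partition into triples, numbered $1,\dots,m$. We collect the letters of $w$ in order. The blocks of triple $j$ come from station $j$, which has exactly the required letters, and the separators come from station $0$. Collecting $w_t$ and moving it down the leg takes $L+1-t$ slides. The station length is $\sum_{j=1}^m6j=\Lambda$. By \eqref{eq:st} and Lemma~\ref{lem:sim}, $b$ slides suffice.

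Conversely, take a solution and put $p_0=o$. At least $L+1-i$ letters must move down the edge $\{p_{i-1},p_i\}$. Together with the record slides, this exhausts the budget. So every non-record slide moves a letter down the third leg and a white token up. No letter passes another in this leg, so the letters enter it in the order of $w$. By Lemma~\ref{lem:rec}(ii) and \eqref{eq:st}, they are collected from their initial cells with station length at most $\Lambda$.

For $j\in[m]$, let $I_j\subseteq[L]$ be the set of positions of $w$ collected from the last $j$ stations. Let $\nu_j$ be the number of maximal intervals of $I_j$. The station length equals $2\sum_j\nu_j$. The set $I_j$ has $j(6A+B)$ red positions and $jB<A$ green positions. It therefore contains no whole separator, and each of its intervals contains red positions of at most one block.

Let $J_j$ be the set of indices of the blocks with a red position in $I_j$, and let $\sigma_j=\sum_{i\in J_j}s_i<A$. Then
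\[\nu_j\geq|J_j|\qquad\text{and}\qquad j(6A+B)\leq 2A|J_j|+\sigma_j.\]
The second inequality gives $|J_j|\geq3j$. Since $2\sum_j\nu_j\leq3m(m+1)$, we obtain $\nu_j=|J_j|=3j$ for all $j$, and then $\sigma_j\geq jB$.

The set $I_j$ misses only $\sigma_j-jB<A$ red positions of the blocks in $J_j$, so it meets both red runs of each of them. As $\nu_j=|J_j|$, it meets the two runs of a block in a single interval, which contains the green run between them. Thus $\sigma_j\leq jB$, and equality holds. We have $J_1\subseteq\dots\subseteq J_m$, so $J_1$ and the successive differences are triples of sum $B$.
\end{proof}

\subsection{Tractability}

The following standard observation completes both classifications.

\begin{proposition}
On graphs of maximum degree at most two, \textsc{Token Swapping} is solvable in polynomial time, and so is \textsc{Colored Token Swapping} for every fixed $k$.
\end{proposition}

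\begin{proof}
Components are independent, and the first claim is known for paths and cycles~\cite{knuth,jerrum}. A shortest sequence never slides two tokens of the same color. The tokens of each color thus keep their linear or cyclic order. This leaves at most $|V(G)|^k$ assignments of tokens to targets in each component, and we solve \textsc{Token Swapping} for each.
\end{proof}

\section{Coloring discovery}

Finally, we accept every proper coloring as a target.

\subsection{Related work}

Fellows et al.~\cite{fellows} solved the problem for two colors and proved hardness for three colors on planar bipartite graphs. Decker and Siebertz~\cite{decker} proved \textsf{W[1]}-hardness for the number of colors plus bandwidth. This still allows a polynomial-time algorithm for each fixed number of colors and fixed treewidth, which we now exclude unless $\textsf{P}=\NP$.

The closest result is Geft's hardness of two-colored pebble motion on trees of maximum degree three~\cite{geft}. There the target is prescribed, and pebbles move only to empty vertices. Our proof uses interleavings. Their connection to \textsc{3-Partition} goes back to Warmuth and Haussler~\cite{warmuth}, and Amarilli and Paperman~\cite{amarilli} used filler words to prove hardness of interleaving into a regular language.

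\subsection{Intractability}

\begin{theorem}\label{thm:cd}
\textsc{Coloring Discovery} and \textsc{Colored Token Swapping} are \NP-complete with three colors on trees of maximum degree three.
\end{theorem}

\begin{proof}
The colors are white, red and green, and letters are as before. Given an instance of \textsc{3-Partition}, put $N=3m$, $w=(\rr^B\gr^B)^m$, and $u_i=\rr^{s_i}\gr^{s_i}$ for $i\in[N]$. Obtain $u_0$ from $w$ by substituting
\[\rr\mapsto\rr\gr\gr\gr\rr,\qquad\gr\mapsto\gr\rr\rr\rr\gr\]
and appending $\rr^N$. Then $\sum_{i=0}^N|u_i|=12mB+N$.

The tree has a path, the \emph{trunk}, which starts at the root with $6mB$ groups of three vertices and continues with $y_N,x_N,y_{N-1},\dots,x_1,y_0$. The last two vertices of each group form a \emph{pair}, and each of them receives a pendant leaf. To each $y_i$ we attach a path of $2|u_i|$ new vertices, called \emph{source} $i$. Read away from $y_i$, it is initially colored $u_i\rr^{|u_i|}$. All other vertices are white. The maximum degree is three.

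Let $Z$ consist of the first vertices of the groups, the pendant leaves of the pairs, the vertices $y_i$, and the source vertices at even distance from their $y_i$. There are $12mB+N+\sum_i|u_i|$ vertices outside $Z$, which is the number of letters. Let $b$ be the sum of the initial depths of the letters minus the sum of the depths of the vertices outside $Z$.

For \textsc{Colored Token Swapping} we define $\psi$ as follows. The set $Z$ is white. Read from the root, the pair vertices spell the image of $w$ under $\rr\mapsto\rr\gr\gr\rr\gr\rr$ and $\gr\mapsto\gr\rr\rr\gr\rr\gr$. All other vertices are red. This coloring is proper. It thus suffices to show that a partition yields $\psi$ within $b$ slides, and that reaching any proper coloring within $b$ slides yields a partition.

Given a partition, $w$ is an interleaving of $u_1,\dots,u_N$. Insert each letter of $w$ after the third letter of the corresponding five-letter piece of $u_0$. The result is the word that $\psi$ spells on the trunk outside $Z$. In this order, move the letters from their sources to their places. The last $N$ come from source $0$ and fill $x_N,\dots,x_1$. Then move the remaining letters of each source, front to back, to its odd positions. Every slide moves a letter towards the root onto a white vertex, so we use exactly $b$ slides.

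For the converse, note that $Z$ is independent and every other vertex has two neighbors in $Z$. In a forest, a nonempty set $S$ outside $Z$ therefore has more than $|S|$ neighbors in $Z$. Hence $Z$ is the only independent set of its size, and it is the white class of every reachable proper coloring.

A slide reduces the total depth of the letters by at most one. By the choice of $b$, every slide moves a letter towards the root onto a white vertex. Letters never pass each other, and exactly the letters of $u_i$ leave source $i$. The final word on the pair vertices is thus an interleaving of prefixes of $u_0,\dots,u_N$ that omits $N$ letters in total. In particular, it contains all five-letter pieces of $u_0$.

This word has no three equal consecutive letters, since every pair has two colors. The three equal letters in the $t$th piece of $u_0$ must therefore be interrupted by a letter $w_t$ from another word. The words $u_1,\dots,u_N$ have exactly $|w|$ letters in total, so $w$ is an interleaving of them.

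For $i\in[N]$, every nonempty proper prefix of $u_i$ has more red than green letters. Hence each prefix $(\rr^B\gr^B)^j$ of $w$ consists of complete words $u_i$. This splits $s_1,\dots,s_N$ into $m$ groups of sum $B$.
\end{proof}

\section{Conclusion and future work}

Optimal color sliding is hard on every fixed shape that branches, even when the target is known. With distinct tokens, one additional leaf suffices. Exact algorithms for discovery problems with several kinds of tokens therefore need restrictions beyond treewidth, degree and number of leaves.

Our classification of shapes leaves out three and four colors, since the trees of Theorem~\ref{thm:cd} have many leaves. We also do not know whether a constant number of colors is hard on a path with one additional leaf. The questions of Fellows et al.\ on \textsc{Coloring Discovery} parameterized by $b$ on planar graphs, and by $k+b$ on degenerate graphs, are not addressed here.

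\end{document}
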